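\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[On strong piecewise polynomiality]{On strong piecewise polynomiality of double Hurwitz numbers with completed cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Shadrin, Spitz, and Zvonkine that double Hurwitz numbers with completed $(r+1)$-cycles are strongly piecewise polynomial. The infinite wedge space and the commutation algorithm are replaced by two computations with the Frobenius character formula. The first gives a closed formula in every chamber, and hence the polynomiality. The second gives the cut-and-join operators, and hence the lowest degree and the signs. The closed formula also yields a wall-crossing formula.
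\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The dependence of double Hurwitz numbers on the two ramification profiles has been approached in several ways. Goulden, Jackson, and Vakil~\cite{GJV05} showed, by counting lattice points, that it is piecewise polynomial, and conjectured a strong form of this property. The walls were found in genus~$0$ by Shadrin, Shapiro, and Vainshtein~\cite{SSV08}, and in every genus by Cavalieri, Johnson, and Markwig~\cite{CJM10,CJM11}, who used tropical covers. The strong form, with the lowest degree and the signs of the homogeneous components, was established by Johnson~\cite{Joh15} through an algorithm that commutes operators on the infinite wedge space.

Shadrin, Spitz, and Zvonkine~\cite[Theorems~6.3 and~6.4]{SSZ12} extended Johnson's theorem to the completed cycles of Okounkov and Pandharipande~\cite{OP06}. Their proof runs the same algorithm, as do the later variants in~\cite{HKL18,AKL25}. Hahn and Kramer~\cite{HK26} recently obtained piecewise polynomiality and wall crossing for completed cycles by tropical methods. All the proofs of the strong form that we know of rest on the algorithm.

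Here we prove the theorem of~\cite{SSZ12} directly from the definition by characters. We expand the Vandermonde determinant in the Frobenius formula as a sum over permutations. Away from the walls, only permutations consisting of one cycle and fixed points contribute, and the position of this cycle is summed by a geometric series. This gives the polynomiality. The leading terms of the polynomials are then obtained from the generating series of Hurwitz numbers by multiplying by $\sinh(Z/2)/(Z/2)$, a series with non-negative coefficients. So the rest of the theorem reduces to the facts that Hurwitz numbers are non-negative, vanish in negative genus, and are positive in genus~$0$. These can be read off the cut-and-join operator. We need no operator algebra, no recursion, no inclusion-exclusion for connected numbers, and no separate argument for parity.

Several ingredients have predecessors. The one-part case was computed from characters in~\cite{GJV05}, and Johnson suggests in the introduction of~\cite{Joh15} that such a computation should be possible in general. He also observed that the lower homogeneous components come from the expansion of $1/\sinh$. The closest formula to ours that we know is that of Wang and Yang~\cite{WY23}, who use free fermions to write connected Hurwitz numbers as coefficients of a sum over cycles. Our alternating sum has the same shape as Reineke's solution of the Harder--Narasimhan recursion~\cite{Rei03}. The residue computation in Section~\ref{sec:cj} is not new: it is the case $q=t$ of the standard expression of the Macdonald operator through a vertex operator, see~\cite{AMOS95}. The graphs in that section are the tropical covers of~\cite{CJM10,CJMR18}.

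\subsection{Organization of the paper}

Section~\ref{sec:def} contains the definitions and the classical facts on Schur functions that we use. Nothing is taken from the other works cited above. The closed formula is proved in Section~\ref{sec:comp}. In Section~\ref{sec:cj} we derive the cut-and-join operators, which reproves~\cite[Theorem~5.2]{SSZ12}, and deduce the positivity of Hurwitz numbers.

The main theorem is the conjunction of Theorems~\ref{thm:poly} and~\ref{thm:structure} in Section~\ref{sec:spp}. The final subsection, on wall crossing, is not used in its proof.

\subsection{Notation}

We put $[n]=\{1,\dots,n\}$ and $\zeta(z)=e^{z/2}-e^{-z/2}$. A monomial in square brackets denotes the extraction of its coefficient. For $K\subset[s]$ we write $z_K=\sum_{k\in K}z_k$, and we put $Z=z_1+\dots+z_s$. The order of a power series is the lowest total degree of its monomials.

\section{Hurwitz numbers with completed cycles}\label{sec:def}

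\subsection{Hurwitz numbers}

For a partition $\lambda$, let
\[
e_\lambda(z)=\sum_{i\ge1}\left(e^{z(\lambda_i-i+1/2)}-e^{z(-i+1/2)}\right).
\]
The completed $(r+1)$-cycle is the central element of the group algebra of $S_d$ that acts in the irreducible representation $\lambda$ by the scalar $[z^{r+1}]e_\lambda(z)$.

Fix positive integers $m,n,r,s$ such that $rs=2g-2+m+n$ for an integer $g\ge0$. (The case $s=0$ has to be excluded: there $m=n=1$, and the Hurwitz number is $1/d$.) Let $\mu=(\mu_1,\dots,\mu_m)$ and $\nu=(\nu_1,\dots,\nu_n)$ be tuples of positive integers with the same sum $d$, and put $\Pi=\prod_i\mu_i\prod_j\nu_j$.

\begin{definition}
The double Hurwitz number with $s$ completed $(r+1)$-cycles is $h^{(r),s}_{\mu,\nu}=[z_1^{r+1}\cdots z_s^{r+1}]\,H_{\mu,\nu}$, where
\[
H_{\mu,\nu}(z_1,\dots,z_s)=\frac1\Pi\sum_{|\lambda|=d}\chi^\lambda_\mu\,\chi^\lambda_\nu\;e_\lambda(z_1)\cdots e_\lambda(z_s).
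\]
\end{definition}

This is the definition of~\cite[Section~2.4]{SSZ12}.

\subsection{Chambers}

Let $E=[m]\sqcup[n]$ be the set that indexes all the parts. For $B\subset E$, let $\mu_B$ and $\nu_B$ be the sums of the parts of $\mu$ and of $\nu$ indexed by $B$, and put $x_B=\mu_B-\nu_B$. In the cone of positive real $(\mu,\nu)$ with $x_E=0$, the \emph{walls} are the hyperplanes $x_B=0$ with $B\neq\emptyset,E$. The \emph{chambers} are the connected components of their complement. Thus in a chamber each $x_B$ has a constant sign, and
\begin{equation}\label{eq:generic}
x_B=0\quad\text{only if}\quad B=\emptyset\text{ or }B=E.
\end{equation}
As in~\cite[Section~6.1]{SSZ12}, we regard Hurwitz numbers as functions on the integer points of the cone.

\subsection{The Frobenius formula}

The following facts can be found in~\cite[Sections~I.2, I.3, and~I.7]{Mac95}. The Schur function $s_\lambda$ is a polynomial in variables $p_1,p_2,\dots$. With $p_\mu=\prod_i p_{\mu_i}$, we have
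\begin{equation}\label{eq:frob}
p_\mu=\sum_{|\lambda|=d}\chi^\lambda_\mu s_\lambda,\qquad [p_\mu]\,s_\lambda=\chi^\lambda_\mu/\mathfrak z_\mu,
\end{equation}
where $\mathfrak z_\mu$ is the order of the centralizer of a permutation of type $\mu$.

Take $N\ge d$ variables $y_t$, indexed by the set of \emph{sites}
\[
S=\{-\tfrac12,-\tfrac32,\dots,-N+\tfrac12\},
\]
and substitute $p_k=\sum_t y_t^k$. Then $p_1,\dots,p_d$ remain algebraically independent, and $s_\lambda=a_\lambda/\Delta$ for $|\lambda|=d$, where
\[
a_\lambda=\det\big(y_t^{\lambda_j-j+1/2}\big)_{t\in S,\,j\in[N]},\qquad
\Delta=a_\emptyset=\sum_{\sigma\in\mathrm{Sym}(S)}\sgn(\sigma)\prod_{t\in S}y_t^{\sigma(t)}.
\]
These are the usual alternants multiplied by $\prod_t y_t^{-N+1/2}$.

Let $T_t$ be the substitution $y_t\mapsto e^zy_t$, and let $D(z)=\sum_t(T_t-e^{zt})$. This operator multiplies a monomial $\prod_t y_t^{\gamma_t}$ by $\sum_t(e^{z\gamma_t}-e^{zt})$. Therefore
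\begin{equation}\label{eq:eigen}
D(z)\,a_\lambda=e_\lambda(z)\,a_\lambda .
\end{equation}

\section{Computation of Hurwitz numbers}\label{sec:comp}

\subsection{A closed formula}

Let $\bB=(B_1,\dots,B_l)$ be an ordered partition of $E$ into non-empty blocks. Its \emph{heights} are $A_0=0$ and $A_j=x_{B_1}+\dots+x_{B_j}$. Its \emph{sign} and \emph{weight} are
\[
\eps(\bB)=(-1)^{l-1},\qquad
\omega_\bB(z)=\sum_{j=1}^l e^{zA_{j-1}}\left(e^{z\mu_{B_j}}-1\right).
\]

\begin{definition}
We call $\bB$ \emph{admissible} for a chamber $\cc$ if $A_1,\dots,A_{l-1}$ are negative on $\cc$. We put
\[
F_\cc=\sum_{\bB\text{ admissible}}\eps(\bB)\,\omega_\bB(z_1)\cdots\omega_\bB(z_s).
\]
\end{definition}

\begin{theorem}\label{thm:formula}
At every integer point of $\cc$ we have $\Pi\,\zeta(Z)\,H_{\mu,\nu}=F_\cc$.
\end{theorem}

\begin{proof}
Declare the monomials in the $y_t$ orthonormal. The $a_\lambda$ are then orthogonal, and $(a_\lambda,a_\lambda)=N!$. By~\eqref{eq:frob} and~\eqref{eq:eigen},
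\begin{align*}
\Pi\,H_{\mu,\nu}&=\frac1{N!}\big(p_\mu\Delta,\;D(z_1)\cdots D(z_s)\,p_\nu\Delta\big)\\
&=\Big(p_\mu\prod_t y_t^t,\;D(z_1)\cdots D(z_s)\,p_\nu\Delta\Big),
\end{align*}
where the second equality holds because the right-hand argument is antisymmetric.

To expand $p_\mu$ and $p_\nu$ into monomials is to place each element of $E$ at a site. Let $B(t)$ be the set placed at $t$. To expand $\Delta$ is to choose a permutation $\sigma$ of $S$. The exponent of $y_t$ is then $t+\mu_{B(t)}$ on the left and $\sigma(t)+\nu_{B(t)}$ on the right. So a choice contributes only if
\begin{equation}\label{eq:step}
\sigma(t)=t+x_{B(t)}\quad\text{for all }t\in S,
\end{equation}
and its contribution is $\sgn(\sigma)\prod_k\sum_t e^{z_kt}(e^{z_k\mu_{B(t)}}-1)$.

By~\eqref{eq:step}, the empty sites are fixed by $\sigma$, and the union $B$ of the sets $B(t)$ along any cycle of $\sigma$ satisfies $x_B=0$. By~\eqref{eq:generic}, the non-empty sites therefore form a single cycle. Read this cycle starting from its largest site $t$. We obtain an ordered partition $\bB$ of $E$ whose block $B_j$ is placed at $t+A_{j-1}$, and $\bB$ is admissible because $t$ is the largest site. The contribution is
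\[
\eps(\bB)\,e^{tZ}\,\omega_\bB(z_1)\cdots\omega_\bB(z_s).
\]
Conversely, the heights $A_0,\dots,A_{l-1}$ of an admissible $\bB$ are distinct by~\eqref{eq:generic}. So $\bB$ arises exactly once for each $t\in S$ such that all $t+A_j$ lie in $S$.

Take all $z_k>0$ and let $N\to\infty$. The sum of $e^{tZ}$ over these $t$ tends to $e^{-Z/2}+e^{-3Z/2}+\dots=1/\zeta(Z)$. This proves the identity for positive $z_k$, and both sides are entire functions.
\end{proof}

\begin{lemma}\label{lem:div}
Regard the $\mu_i$ and $\nu_j$ as independent variables. Then the coefficient in $F_\cc$ of a monomial of degree $q$ in $z_1,\dots,z_s$ is a homogeneous polynomial of degree $q$ that is divisible by $\Pi$.
\end{lemma}

\begin{proof}
Homogeneity is clear, since each $z_k$ occurs only multiplied by linear forms in $(\mu,\nu)$.

Fix $b\in[m]$. If the block $B$ of an admissible partition that contains $b$ has other elements, replace it by the two blocks $B\setminus\{b\},\{b\}$. The one new height is smaller than the following height by $\mu_b$, so the result is admissible. Conversely, a block $\{b\}$ is never first in an admissible partition, and merging it with the preceding block preserves admissibility. This matches the admissible partitions in pairs of opposite signs. After the substitution $\mu_b=0$, the two weights in each pair coincide. Hence $\mu_b$ divides $F_\cc$.

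For $b\in[n]$, replace $B$ by $\{b\},B\setminus\{b\}$ instead. The new height is smaller than the preceding one by $\nu_b$, and a block $\{b\}$ is never last. The same argument shows that $\nu_b$ divides $F_\cc$.
\end{proof}

\subsection{Example: one-part double Hurwitz numbers}

Let $\mu=(d)$. A partition is admissible exactly when its last block contains the index of this part. If $J\subset[n]$ is the union of the other blocks, the weight is $e^{-z\nu_J}(e^{dz}-1)$, and the signs of the partitions with given $J$ add up to $(-1)^{|J|}$. Hence
\[
F_\cc=\prod_k(e^{dz_k}-1)\prod_j(1-e^{-\nu_jZ})=\prod_k\zeta(dz_k)\prod_j\zeta(\nu_jZ),
\]
in agreement with~\cite[Section~4.5]{SSZ12}.

\section{The cut-and-join operators}\label{sec:cj}

\subsection{The construction of operators}

Define an operator $Q(z)$ on polynomials in $p_1,p_2,\dots$ by
\[
1+\zeta(z)Q(z)=[w^0]\,\exp\Big(\sum_{k\ge1}\zeta(kz)\frac{p_k}{k}w^k\Big)\exp\Big(\sum_{k\ge1}\zeta(kz)w^{-k}\frac{\partial}{\partial p_k}\Big).
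\]
Its coefficients $[z^{r+1}]Q(z)$ are the completed cut-and-join operators of~\cite[Definition~5.1]{SSZ12}. The next theorem says that they represent multiplication by the completed cycles.

\begin{theorem}\label{thm:cj}
For every partition $\lambda$ we have $Q(z)s_\lambda=e_\lambda(z)s_\lambda$.
\end{theorem}

\begin{proof}
Substitute $p_k=\sum_ty_t^k$, with $N\ge|\lambda|$ distinct positive numbers $y_t$, and let $z\ne0$ be real. Consider the rational differential
\[
\prod_{t\in S}\frac{1-wy_te^{-z/2}}{1-wy_te^{z/2}}\cdot s_\lambda\big(\{p_k+\zeta(kz)w^{-k}\}_{k\ge1}\big)\,\frac{dw}{w}.
\]
Near $w=0$ the product over $t$ equals the first exponential in the definition of $Q$, so the residue there is $(1+\zeta(z)Q(z))s_\lambda$. The residue at infinity is
\[
-e^{-Nz}s_\lambda=-\Big(1-\zeta(z)\sum_te^{zt}\Big)s_\lambda .
\]
At $w=e^{-z/2}/y_t$ we have $p_k+\zeta(kz)w^{-k}=T_tp_k$. Since $\Delta$ is, up to sign, $\prod_ty_t^{-1/2}\prod_{u<t}(y_u^{-1}-y_t^{-1})$, the residue at this point is
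\[
-(1-e^{-z})\prod_{u\ne t}\frac{1-e^{-z}y_u/y_t}{1-y_u/y_t}\;T_ts_\lambda
=-\zeta(z)\frac{T_t\Delta}{\Delta}\,T_ts_\lambda=-\zeta(z)\frac{T_ta_\lambda}{\Delta}.
\]
The residues add up to zero, so $Q(z)s_\lambda=D(z)a_\lambda/\Delta$. Now apply~\eqref{eq:eigen}.
\end{proof}

\subsection{Positivity of Hurwitz numbers}

\begin{proposition}\label{prop:pos}
Let $(\mu,\nu)$ be an integer point of a chamber.
\begin{enumerate}
\item[(a)] All coefficients of $H_{\mu,\nu}$ are non-negative.
\item[(b)] The order of $H_{\mu,\nu}$ is at least $m+n+s-2$.
\item[(c)] If $c_1,\dots,c_s$ are non-negative integers with sum $m+n-2$, then $[z_1^{c_1+1}\cdots z_s^{c_s+1}]H_{\mu,\nu}>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By~\eqref{eq:frob} and Theorem~\ref{thm:cj},
\[
H_{\mu,\nu}=\frac{\mathfrak z_\mu}{\Pi}\,[p_\mu]\,Q(z_s)\cdots Q(z_1)\,p_\nu .
\]
The operator $Q(z)$ acts on a monomial by removing $v\ge1$ factors $p_{j_1},\dots,p_{j_v}$ and inserting $u\ge1$ factors $p_{i_1},\dots,p_{i_u}$ with the same sum of indices, in all possible ways. The coefficient of such a step is a positive multiple of
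\[
\zeta(i_1z)\cdots\zeta(i_uz)\,\zeta(j_1z)\cdots\zeta(j_vz)/\zeta(z).
\]
Since $\zeta(az)/\zeta(z)=\sum_{j=1}^a\cosh\big((j-\frac{a+1}2)z\big)$ for a positive integer $a$, this series has non-negative coefficients and order exactly $u+v-1$. This proves~(a).

To a sequence of $s$ steps leading from $p_\nu$ to $p_\mu$, associate a graph whose vertices are the steps. It has an edge for each factor that is inserted at one step and removed at a later one, and a leg for each factor of $p_\nu$ and of $p_\mu$. Every leg is attached to a vertex: an untouched factor would give $\mu_i=\nu_j$, hence $m=n=1$ by~\eqref{eq:generic}, and in that case the first step removes it. The legs of a connected component form a set $B$ with $x_B=0$. This set is non-empty, since the earliest step of the component removes a factor of $p_\nu$. By~\eqref{eq:generic} the graph is connected, so it has at least $s-1$ edges. The order of its contribution is
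\[
\sum_{\text{steps}}(u+v-1)=m+n+2\,\#\{\text{edges}\}-s\ \ge\ m+n+s-2 .
\]
This proves~(b).

For~(c) it suffices to find one sequence with $u+v=c_k+2$ at step~$k$. Cut the list $\nu_2,\dots,\nu_n,\mu_1,\dots,\mu_{m-1}$ into consecutive groups of sizes $c_1,\dots,c_s$, and mark the factor $p_{\nu_1}$. At step $k$, remove the marked factor and the $p_{\nu_j}$ of the $k$-th group, and insert the $p_{\mu_i}$ of that group and a new marked factor. The index of the marked factor is always of the form $\nu_1+\dots+\nu_j$ or $\mu_i+\dots+\mu_m$. So it is positive, and it equals $\mu_m$ at the end.
\end{proof}

\section{Strong piecewise polynomiality}\label{sec:spp}

\subsection{Polynomiality in a chamber}

Euler's product for $\sinh$ gives
\[
\frac{Z}{\zeta(Z)}=\prod_{j\ge1}\Big(1+\frac{Z^2}{4\pi^2j^2}\Big)^{-1}=\sum_{k\ge0}(-1)^k\beta_kZ^{2k},\qquad\beta_k>0 .
\]
We put
\[
G=\frac{\zeta(Z)}{Z}\,H_{\mu,\nu},\qquad P_k(\mu,\nu)=\beta_k\,[z_1^{r+1}\cdots z_s^{r+1}]\,Z^{2k}G,
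\]
so that $h^{(r),s}_{\mu,\nu}$ is the finite sum $\sum_{k\ge0}(-1)^kP_k(\mu,\nu)$.

\begin{theorem}\label{thm:poly}
On each chamber $\cc$, the function $P_k$ is given by a homogeneous polynomial of degree $(r+1)s+1-m-n-2k$. In particular, $h^{(r),s}_{\mu,\nu}$ is a polynomial on $\cc$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:formula} we have $ZG=F_\cc/\Pi$. Multiplication by $Z$ is an injective linear map on forms of degree $q$ in $z_1,\dots,z_s$, so it has a linear left inverse. Hence the coefficients of $G$ in degree $q$ are fixed linear combinations of the coefficients of $F_\cc/\Pi$ in degree $q+1$. By Lemma~\ref{lem:div}, these are homogeneous polynomials of degree $q+1-m-n$ (zero if this number is negative). Take $q=(r+1)s-2k$.
\end{proof}

\subsection{The structure of the polynomial}

\begin{theorem}\label{thm:structure}
On each chamber $\cc$ we have
\[
h^{(r),s}_{\mu,\nu}=\sum_{k=0}^g(-1)^kP_k(\mu,\nu),
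\]
where $P_k$ is a homogeneous polynomial of degree $(r+1)s+1-m-n-2k$, and $P_k(\mu,\nu)>0$ for $0\le k\le g$ at every integer point of $\cc$.
\end{theorem}

\begin{proof}
Only the range of summation and the positivity remain to be shown. By definition, $P_k/\beta_k$ is the coefficient of $z_1^{r+1}\cdots z_s^{r+1}$ in the product of $H_{\mu,\nu}$ and the series $Z^{2k}\cdot\zeta(Z)/Z$. The latter series has order $2k$ and non-negative coefficients, and it contains every monomial of even degree at least $2k$.

If $k>g$, then by Proposition~\ref{prop:pos}(b) the product has order greater than $2g+m+n+s-2=(r+1)s$. Hence $P_k=0$.

Let $k\le g$. Choose $c_1,\dots,c_s\in\{0,\dots,r\}$ with sum $rs-2g=m+n-2$. By Proposition~\ref{prop:pos}(c), the monomial $z_1^{c_1+1}\cdots z_s^{c_s+1}$ has a positive coefficient in $H_{\mu,\nu}$. The complementary monomial $z_1^{r-c_1}\cdots z_s^{r-c_s}$ has degree $2g\geq 2k$, so it has a positive coefficient in the second factor. All other contributions are non-negative by Proposition~\ref{prop:pos}(a). Hence $P_k>0$.
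\end{proof}

This completes the proof of~\cite[Theorems~6.3 and~6.4]{SSZ12}.

\begin{remark}
The same proofs apply to completed cycles of different lengths $r_1+1,\dots,r_s+1$, with $rs$ replaced by $r_1+\dots+r_s$.
\end{remark}

\subsection{Wall-crossing formula}

Let $H_\cc=F_\cc/(\Pi\,\zeta(Z))$. The integer points of $\cc$ are Zariski dense in the hyperplane $x_E=0$. So on this hyperplane $H_\cc$ is a power series whose coefficients are the polynomials that give the Hurwitz numbers in $\cc$.

Let $\cc_+$ and $\cc_-$ be chambers with a common facet in the wall $x_B=0$, and suppose that $\delta=x_B$ is positive on $\cc_+$. Put $C=E\setminus B$, and fix an integer point $(\mu,\nu)\in\cc_+$. Let $(\mu',\nu')$ consist of the parts indexed by $B$ and an extra part $\delta$ in $\nu'$. Let $(\mu'',\nu'')$ consist of the parts indexed by $C$ and an extra part $\delta$ in $\mu''$. For non-empty $K\subset[s]$, put
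\[
H'_K=\frac{\delta\,\zeta(z_K)}{\zeta(\delta z_K)}H_{\mu',\nu'}(\{z_k\}_{k\in K}),\qquad
H''_K=\frac{\delta\,\zeta(z_K)}{\zeta(\delta z_K)}H_{\mu'',\nu''}(\{z_k\}_{k\in K}).
\]

\begin{theorem}\label{thm:wc}
At the point $(\mu,\nu)$ we have
\[
H_{\cc_+}-H_{\cc_-}=\frac{\zeta(\delta Z)}{\zeta(Z)}\sum_{\substack{K\sqcup L\sqcup M=[s]\\ K,M\ne\emptyset}}H'_K\,H''_M\prod_{k\in L}\big(-\zeta(\delta z_k)\big).
\]
\end{theorem}

\begin{proof}
Fix a generic point of the common facet. Let $\bB$ and $\bC$ run over the ordered partitions of $B$ and of $C$ whose intermediate heights are negative at this point. Their signs and weights are defined as before.

The partitions of $E$ that are admissible for $\cc_-$ but not for $\cc_+$ are the concatenations $(\bB,\bC)$. Those admissible for $\cc_+$ but not for $\cc_-$ are the concatenations $(\bC,\bB)$. Both have sign $-\eps(\bB)\eps(\bC)$. Put
\[
\phi_\bB(z)=e^{-\delta z/2}\omega_\bB(z),\qquad \psi_\bC(z)=e^{\delta z/2}\omega_\bC(z)+\zeta(\delta z).
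\]
The weights of the two concatenations are $e^{\pm\delta z/2}(\phi_\bB+\psi_\bC-\zeta(\delta z))$, respectively. Therefore
\begin{equation}\label{eq:jump}
F_{\cc_+}-F_{\cc_-}=\zeta(\delta Z)\sum_{\bB,\bC}\eps(\bB)\eps(\bC)\prod_{k=1}^s\big(\phi_\bB(z_k)+\psi_\bC(z_k)-\zeta(\delta z_k)\big).
\end{equation}
Expand the product, and let $K$, $M$, $L$ be the sets of $k$ for which the first, second, and third summand is chosen. The terms with $K$ or $M$ empty vanish, since $\sum\eps(\bB)=\sum\eps(\bC)=0$ by the matching in Lemma~\ref{lem:div}.

For $\emptyset\ne B'\subsetneq B$, both $x_{B'}$ and $x_{B'}-\delta=-x_{B\setminus B'}$ have on $\cc_+$ the sign that $x_{B'}$ has on the facet. So $(\mu',\nu')$ lies in a chamber. Its admissible partitions are obtained from the partitions $\bB$ by adding the extra index, either to a block or as a separate block anywhere except at the end. Adding it to a block and placing it just after that block give equal weights and opposite signs. Two terms survive for each $\bB$: the extra index lies in the last block, or it stands alone at the front. Their weights are $e^{\pm\delta z/2}\phi_\bB$ and their signs are $\pm\eps(\bB)$. By Theorem~\ref{thm:formula},
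\[
\sum_\bB\eps(\bB)\prod_{k\in K}\phi_\bB(z_k)=\Pi_B\,H'_K,
\]
where $\Pi_B$ is the product of the parts indexed by $B$.

In the same way, $(\mu'',\nu'')$ lies in a chamber, and its extra index can be added to $\bC$ anywhere except alone at the front. Adding it to a block cancels against placing it just before that block. In the surviving terms it lies in the first block or stands alone at the end. Their weights are $e^{\pm\delta z/2}\psi_\bC$ and their signs are $\pm\eps(\bC)$. Hence
\[
\sum_\bC\eps(\bC)\prod_{k\in M}\psi_\bC(z_k)=\Pi_C\,H''_M .
\]
Substitute both sums into~\eqref{eq:jump} and divide by $\Pi\,\zeta(Z)=\Pi_B\Pi_C\,\zeta(Z)$.
\end{proof}

\begin{remark}
The tropical wall-crossing formulas of~\cite{CJM11,HK26} also involve three factors. The formula in~\cite[Theorem~6.6]{SSZ12}, as printed in the arXiv version of March 2011, corresponds to the terms with $L=\emptyset$. The other terms cannot be omitted. For example, let $m=n=2$ and $\delta=\mu_1-\nu_1$. The jump of $h^{(1),2}_{\mu,\nu}$ is $2\delta$, and $[z]e_\lambda(z)=d$, so for $s=3$ the coefficient of $z_1^2z_2^2z_3$ must jump by $2\delta d$. The terms with $L=\emptyset$ give $2\delta(d+\delta)$, and those with $L=\{3\}$ give $-2\delta^2$.
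\end{remark}

\begin{thebibliography}{00}

\bibitem{AKL25} D.~Accadia, M.~Karev, D.~Lewa\'nski, Completed cycles leaky Hurwitz numbers, Int. Math. Res. Not. (2025), no.~22, rnaf327.

\bibitem{AMOS95} H.~Awata, Y.~Matsuo, S.~Odake, J.~Shiraishi, Collective field theory, Calogero--Sutherland model and generalized matrix models, Phys. Lett. B \textbf{347} (1995), 49--55.

\bibitem{CJM10} R.~Cavalieri, P.~Johnson, H.~Markwig, Tropical Hurwitz numbers, J. Algebraic Combin. \textbf{32} (2010), 241--265.

\bibitem{CJM11} R.~Cavalieri, P.~Johnson, H.~Markwig, Wall crossings for double Hurwitz numbers, Adv. Math. \textbf{228} (2011), 1894--1937.

\bibitem{CJMR18} R.~Cavalieri, P.~Johnson, H.~Markwig, D.~Ranganathan, A graphical interface for the Gromov--Witten theory of curves, in: Algebraic geometry: Salt Lake City 2015, Proc. Sympos. Pure Math. 97.2, Amer. Math. Soc., 2018.

\bibitem{GJV05} I.~P.~Goulden, D.~M.~Jackson, R.~Vakil, Towards the geometry of double Hurwitz numbers, Adv. Math. \textbf{198} (2005), 43--92.

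\bibitem{HK26} M.~A.~Hahn, R.~Kramer, Failing to keep the balance: explicit formulae and topological recursion for leaky Hurwitz numbers, arXiv:2603.06094.

\bibitem{HKL18} M.~A.~Hahn, R.~Kramer, D.~Lewa\'nski, Wall-crossing formulae and strong piecewise polynomiality for mixed Grothendieck dessins d'enfant, monotone, and simple double Hurwitz numbers, arXiv:1710.01047.

\bibitem{Joh15} P.~Johnson, Double Hurwitz numbers via the infinite wedge, Trans. Amer. Math. Soc. \textbf{367} (2015), 6415--6440; arXiv:1008.3266.

\bibitem{Mac95} I.~G.~Macdonald, Symmetric functions and Hall polynomials, 2nd ed., Oxford University Press, 1995.

\bibitem{OP06} A.~Okounkov, R.~Pandharipande, Gromov--Witten theory, Hurwitz theory, and completed cycles, Ann. of Math. (2) \textbf{163} (2006), 517--560.

\bibitem{Rei03} M.~Reineke, The Harder--Narasimhan system in quantum groups and cohomology of quiver moduli, Invent. Math. \textbf{152} (2003), 349--368.

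\bibitem{SSV08} S.~Shadrin, M.~Shapiro, A.~Vainshtein, Chamber behavior of double Hurwitz numbers in genus $0$, Adv. Math. \textbf{217} (2008), 79--96.

\bibitem{SSZ12} S.~Shadrin, L.~Spitz, D.~Zvonkine, On double Hurwitz numbers with completed cycles, J. Lond. Math. Soc. (2) \textbf{86} (2012), 407--432; arXiv:1103.3120. The numbering refers to the arXiv version of March 2011.

\bibitem{WY23} Z.~Wang, C.~Yang, Diagonal tau-functions of 2D Toda lattice hierarchy, connected $(n,m)$-point functions, and double Hurwitz numbers, SIGMA \textbf{19} (2023), 085.

\end{thebibliography}

\end{document}
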